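\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Uniqueness in the Calder\'on problem\\ and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ham, Kwon and Lee used bilinear restriction estimates to prove uniqueness in the Calder\'on problem for a class of conductivities with unbounded gradient in dimensions five and six. Chen, Jiang, Liu and Tao recently reached the larger class $W^{1,d}$ by means of partial inverses and trace norm estimates. We give a short proof which uses none of these tools and covers $W^{1,d}$ for every $d\ge3$. By Fredholm theory, $N$ harmonic exponentials give rise to at least $N$ independent solutions of the equation. Bessel's inequality and an averaged Hilbert--Schmidt bound then force most of the exponentials to lie close to solutions. The proof also applies to Schr\"odinger operators with potentials in $H^{-1,d}$.
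\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$, $d\ge3$. We write $A(\Omega)$ for the class of real functions in $L^\infty(\Omega)$ that have a positive lower bound. Given $\gamma\in A(\Omega)$ and $f\in H^{1/2}(\partial\Omega)$, exactly one $u_f\in H^1(\Omega)$ satisfies
\[
\divergence(\gamma\nabla u_f)=0\ \text{ in }\Omega,\qquad u_f=f\ \text{ on }\partial\Omega .
\]
The Dirichlet-to-Neumann map $\Lambda_\gamma:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is determined by
\[
(\Lambda_\gamma f,\phi|_{\partial\Omega})=\int_\Omega\gamma\nabla u_f\cdot\nabla\phi\,dx,\qquad \phi\in H^1(\Omega).
\]

\subsubsection*{Calder\'on's problem}
Calder\'on \cite{Ca} asked whether $\Lambda_\gamma$ determines $\gamma$. Sylvester and Uhlmann \cite{SU} proved this for smooth $\gamma$. They passed to the equation $\Delta v=qv$, where $q=\gamma^{-1/2}\Delta\gamma^{1/2}$, and constructed solutions close to harmonic exponentials. After work on conductivities with about $3/2$ derivatives (see \cite{Br96,BT}), Haberman and Tataru \cite{HT} treated $C^1$ conductivities, and Caro and Rogers \cite{CR} Lipschitz ones. Haberman \cite{Ha} then obtained the class $W^{1,d}$ for $d=3,4$, and weaker results for $d=5,6$. In these last two dimensions Ham, Kwon and Lee \cite[Theorem 1.1]{HKL} proved uniqueness in $W^{s,p}(\Omega)\cap A(\Omega)$ for $s>s_d(p)$, where
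\begin{equation}\label{sdp}
s_d(p)=\begin{cases}
1+\frac{d-5}{2p}&\text{if }\ d+1\le p<\infty,\\[4pt]
1+\frac{d^2-5d+6-p}{2p(d-1)}&\text{if }\ d\le p<d+1.
\end{cases}
\end{equation}
Ponce-Vanegas \cite{PV1} later extended the first line of \eqref{sdp} to all $p\ge d$. The proofs in \cite{Ha,HKL,PV1} show that multiplication by $q$ has small operator norm between spaces introduced in \cite{HT}. This is done with Fourier restriction theory, which in \cite{HKL,PV1} includes the bilinear theorem of T.~Tao \cite{Tao}.

A different route was found by Chen, Jiang, Liu and L.~Tao \cite{CJLT}, who proved uniqueness in $W^{1,d}(\Omega)\cap A(\Omega)$ for all $d\ge4$. Theirs is the simplest earlier proof of the theorem of \cite{HKL} that we know, and the closest to ours. Their method has since been carried to $W^{1,2}$ and to some H\"older classes \cite{CJLT2,Liu}, which we do not consider.

\subsubsection*{A dimension count}
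The purpose of this paper is to give a simpler proof of the following.

\begin{thm}\label{main}
Let $d\ge3$ and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. If $\gamma_1,\gamma_2\in W^{1,d}(\Omega)\cap A(\Omega)$ and $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$. In particular, for $d=5,6$ and $d\le p<\infty$, the map $\gamma\mapsto\Lambda_\gamma$ is injective on $W^{s,p}(\Omega)\cap A(\Omega)$ whenever $s>s_d(p)$.
\end{thm}

The second assertion follows from the first, since $s_d(p)\ge1$ and $p\ge d$ give $W^{s,p}(\Omega)\subset W^{1,d}(\Omega)$. The statement itself is known from \cite{Ha,CJLT}.

We share the starting point of \cite{CJLT}, and the credit for it belongs there. One superposes harmonic exponentials $e^{(k+i\xi)\cdot x}$ with a common $k$ of large length $\tau$, and measures the main part of multiplication by $q$ in the Hilbert--Schmidt norm. The square of this norm is $o(\tau^{d-2})$ on average. Lemmas \ref{split} and \ref{mean} and the bound \eqref{offdiag} below are versions of estimates in \cite{CJLT}, and we prove them in full. From this point the argument of \cite{CJLT} has five steps (see Section 1.3 there).
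\begin{enumerate}
\item Singular subspaces are removed to obtain uniformly bounded partial inverses.
\item Compatibility conditions are imposed on the superpositions to obtain exact solutions.
\item Two families of such solutions are inserted in Alessandrini's bilinear identity.
\item The trace norm of a response operator is estimated, separately on the compatible subspace and on its complement.
\item The Fourier transform of $q_1-q_2$ is recovered from traces against small rotations.
\end{enumerate}

We replace these steps by a dimension count. Take $N\simeq\tau^{d-2}$ exponentials. For reasons of index alone, they give rise to an $N$-dimensional space of solutions. By Bessel's inequality, the remainders of an orthonormal basis of this space have total squared norm $o(N)$. Since the two dimensions are equal, the squared distances from the exponentials to the space of solutions have the \emph{same} sum (Lemma \ref{count}). So most single exponentials are close to solutions, and we can read off $\wh{q_1}-\wh{q_2}$ directly, with errors that are linear in the remainders. No inverse or partial inverse has to be estimated, and no trace class operator appears.

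The other ingredients are familiar. The function spaces come from \cite{HT}, and averaging over the orthogonal group from \cite{NS,Ha}. The relation \eqref{vanish} below is a form of the fact that boundary data determine the Faddeev scattering amplitude \cite{Na,No}. Apart from textbook analysis, the only result we use without proof is Brown's determination of $\gamma$ on $\partial\Omega$ (Lemma \ref{boundary}), on which \cite{Ha,HKL,CJLT} also rely.

\subsubsection*{Inverse problem for the Schr\"odinger operator}
Let $H^{s,p}_c(\Omega)$ consist of the elements of the Bessel potential space $H^{s,p}(\R^d)$ with support in $\Omega$. For $q$ as in the next theorem, and $u\in H^1(\Omega)$ the solution of $\Delta u=qu$ with trace $f$, put
\[
(\mathcal L_qf,\phi|_{\partial\Omega})=\int_\Omega\nabla u\cdot\nabla\phi\,dx+(qu,\phi),\qquad\phi\in H^1(\Omega).
\]
The product $qu$ is defined in Section \ref{sec_spaces}.

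\begin{thm}\label{schr}
Let $d\ge3$, $d/2\le p<\infty$ and $s\ge\max\{-1,\frac dp-2\}$. Suppose that $q_1,q_2\in H^{s,p}_c(\Omega)$, and that zero is a Dirichlet eigenvalue of neither $\Delta-q_1$ nor $\Delta-q_2$. If $\mathcal L_{q_1}=\mathcal L_{q_2}$, then $q_1=q_2$.
\end{thm}

This is the full range of Conjecture 1 in \cite{HKL}, so it contains Theorem 1.2 of that paper. Potentials of the same form are handled in \cite{CJLT}, where the theorem is stated for conductivities.

\subsubsection*{Organization of the paper}
Section \ref{sec_spaces} introduces the function spaces and splits multiplication by a potential into a small part and a Hilbert--Schmidt part. Section \ref{sec_count} contains the dimension count. In Section \ref{sec_aver} we average the resulting inequality and conclude that the potentials agree. The two theorems are deduced in Section \ref{sec_proof}.

\subsubsection*{Notations}
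\begin{itemize}
\item Constants implied by $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $d$.
\item $\wh u(\xi)=\mathcal Fu(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$, and $(\cdot,\cdot)$ is the bilinear pairing.
\item $\|u\|_{H^{\pm1}_\tau}=\|(\tau^2+|\xi|^2)^{\pm1/2}\,\wh u\|_{L^2}$, and $H^1_\loc=H^1_\loc(\R^d)$.
\item $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.
\item $d\omega$ and $dU$ are the invariant probability measures on $\mathbb S^{d-1}$ and on the orthogonal group $O_d$.
\end{itemize}

\section{$X_k$ spaces and a Hilbert--Schmidt estimate}\label{sec_spaces}

\subsection{Admissible potentials}
We call $q$ \emph{admissible} if $q=\divergence F+V$, where $F\in L^d(\R^d;\C^d)$ and $V\in L^{d/2}(\R^d)$ have compact support. For $u,v\in H^1_\loc$ set
\[
(qu,v)=-\int F\cdot(u\nabla v+v\nabla u)\,dx+\int Vuv\,dx .
\]
By the H\"older and Sobolev inequalities, this form is continuous on $H^1$ of a large ball. It equals $(q,uv)$ for smooth $u$ and $v$, so it does not depend on the choice of $F$ and $V$. Thus $qu$ is a compactly supported element of $H^{-1}$, and in particular so is $q$.

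Given $\theta>0$, write $F$ and $V$ as bounded functions plus functions of norm at most $\theta$ in $L^d$ and $L^{d/2}$. The same inequalities give $|(qu,v)|\lesssim(\theta+C_\theta/\tau)\|u\|_{H^1_\tau}\|v\|_{H^1_\tau}$ for $\tau\ge1$. Hence
\begin{equation}\label{small}
\|qu\|_{H^{-1}_\tau}\le o(1)\,\|u\|_{H^1_\tau}\qquad\text{as }\tau\to\infty,\text{ uniformly in }u\in H^1(\R^d).
\end{equation}

Until the end of Section \ref{sec_aver} we fix two admissible potentials $q_1,q_2$, and we put
\[
W(m)=\sum_{j=1,2}\big(|\wh{q_j}(m)|^2+|\wh{q_j}(-m)|^2\big),\qquad m\in\R^d.
\]
This function is even and continuous. Since $q_j\in H^{-1}$ and $d\ge3$,
\begin{equation}\label{finite}
\int\frac{W(m)}{|m|^2}\,dm<\infty .
\end{equation}

\subsection{The spaces}
For $k\in\R^d$ with $|k|=\tau\ge1$, the operator $\Delta_k=e^{-k\cdot x}\Delta e^{k\cdot x}$ has symbol
\[
p_k(\xi)=\tau^2-|\xi|^2+2ik\cdot\xi .
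\]
It vanishes on the $(d-2)$-dimensional sphere $\Sigma_k=\{\xi: k\cdot\xi=0,\ |\xi|=\tau\}$. Let $S_k=\{\xi:\dist(\xi,\Sigma_k)\le\tau/2\}$. We have $|p_k(\xi)|\simeq\tau\dist(\xi,\Sigma_k)$ on $S_k$, and $\Sigma_k$ has codimension two. Together with scaling this gives
\begin{equation}\label{symbol}
\int_{S_k}\frac{d\xi}{|p_k(\xi)|}\simeq\tau^{d-2},\qquad\quad |p_k(\xi)|\simeq\tau^2+|\xi|^2\quad\text{for }\xi\notin S_k .
\end{equation}
Let $X_k$ and $Y_k$ be the Hilbert spaces of tempered distributions whose Fourier transforms are functions with
\[
\|\psi\|_{X_k}^2=\int|p_k|\,|\wh\psi|^2\,d\xi<\infty,\qquad \|g\|_{Y_k}^2=\int|p_k|^{-1}|\wh g|^2\,d\xi<\infty,
\]
respectively. Then $\Delta_k:X_k\to Y_k$ is unitary.

Write $\psi=\psi^\flat+\psi^\sharp$, where the two terms have Fourier support in $S_k$ and in its complement. If $\psi\in X_k$, then \eqref{symbol} shows that $\wh{\psi^\flat}$ is integrable, so that $\psi^\flat$ is smooth, and that $\|\psi^\sharp\|_{H^1_\tau}\lesssim\|\psi\|_{X_k}$. Also $|p_k|\lesssim\tau^2+|\xi|^2$ everywhere. Therefore
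\begin{equation}\label{embed}
H^1(\R^d)\subset X_k\subset H^1_\loc .
\end{equation}

Our estimates are expressed through the function
\[
\Phi_k(\xi)=\int\frac{W(\eta-\xi)}{|p_k(\eta)|}\,d\eta ,
\]
which is locally bounded by \eqref{finite} and \eqref{symbol}.

\begin{lem}\label{split}
Let $j=1,2$. For $\xi\in\R^d$ and $\psi\in X_k$,
\begin{equation}\label{point}
\|q_je^{i\xi\cdot x}\|_{Y_k}^2\le\Phi_k(\xi),\qquad |\wh{q_j\psi}(\xi)|^2\le\Phi_k(\xi)\|\psi\|_{X_k}^2 .
\end{equation}
Moreover, there is $\tau_0\ge1$ such that, for $|k|\ge\tau_0$, multiplication by $q_j$ is the sum of two operators $R_j,K_j:X_k\to Y_k$ with
\[
\|R_j\|\le\frac12,\qquad\|K_j\|_\HS^2\le2\int_{S_k}\frac{\Phi_k(\xi)}{|p_k(\xi)|}\,d\xi<\infty .
\]
\end{lem}

\begin{proof}
The Fourier transform of $q_je^{i\xi\cdot x}$ is $\wh{q_j}(\cdot-\xi)$, which gives the first bound. Next,
\[
\wh{q_j\psi}(\eta)=(q_je^{-i\eta\cdot x},\psi)=(2\pi)^{-d}\int\wh{q_j}(\eta-\xi)\,\wh\psi(\xi)\,d\xi ,
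\]
by Fourier inversion for $\psi^\flat$ and by Parseval's formula for $\psi^\sharp$. The second bound follows from the Cauchy--Schwarz inequality.

Put $R_j\psi=(q_j\psi^\sharp)^\sharp$ and $K_j\psi=q_j\psi-R_j\psi$. By \eqref{symbol} and \eqref{small}, $\|R_j\|\to0$ as $|k|\to\infty$. Identify $X_k$ and $Y_k$ with $L^2$ through $|p_k|^{1/2}\wh\psi$ and $|p_k|^{-1/2}\wh g$. Then $K_j$ has kernel
\[
(2\pi)^{-d}\,\wh{q_j}(\eta-\xi)\,|p_k(\xi)p_k(\eta)|^{-1/2}
\]
on the set where $\xi\in S_k$ or $\eta\in S_k$, and zero elsewhere. Since $W$ is even, each of these two regions contributes at most $\int_{S_k}\Phi_k/|p_k|$ to the squared $L^2$ norm of the kernel.
\end{proof}

\section{Counting solutions}\label{sec_count}

The next lemma rests on the symmetry of the Hilbert--Schmidt distance between two subspaces of equal dimension, familiar from perturbation theory \cite{DK}.

\begin{lem}\label{count}
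Let $Z$ be a Hilbert space, and let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\C^N\subset\C^N\oplus Z$. Let $\cN\subset\C^N\oplus Z$ be a subspace of dimension $N$. Suppose that $T$ is a Hilbert--Schmidt operator defined on $\C^N\oplus Z$, and that $\|z\|\le\|T(c,z)\|$ for all $(c,z)\in\cN$. Then
\[
\sum_{a=1}^N\dist(\mathbf e_a,\cN)^2\le\|T\|_\HS^2 .
\]
\end{lem}

\begin{proof}
If $(c_i,z_i)$, $1\le i\le N$, is an orthonormal basis of $\cN$, then
\[
\sum_a\dist(\mathbf e_a,\cN)^2=N-\sum_i|c_i|^2=\sum_i\|z_i\|^2\le\sum_i\|T(c_i,z_i)\|^2\le\|T\|_\HS^2 .\qedhere
\]
\end{proof}

Equality of the boundary data will enter only through the following property, which is verified in Section \ref{sec_proof}.
\begin{itemize}
\item[(P)] For every $v_1\in H^1_\loc$ with $\Delta v_1=q_1v_1$, there is $v_2\in H^1_\loc$ such that $\Delta v_2=q_2v_2$ and $v_1-v_2$ has compact support.
\end{itemize}

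\begin{prop}\label{key}
Assume {\rm(P)} and put $q=q_1-q_2$. Let $|k|\ge\tau_0$, and let $\xi_1,\dots,\xi_N,\eta_1,\dots,\eta_N$ be any points of $\Sigma_k$. Then
\begin{equation}\label{keyineq}
\sum_a|\wh q(\eta_a-\xi_a)|\lesssim\mathcal A^{1/2}\mathcal B^{1/2},
\end{equation}
where
\[
\mathcal A=\sum_{a,b}W(\eta_a-\xi_b)+\sum_a\Phi_k(\eta_a),\qquad
\mathcal B=\sum_a\Phi_k(\xi_a)+\int_{S_k}\frac{\Phi_k(\xi)}{|p_k(\xi)|}\,d\xi .
\]
\end{prop}

\begin{proof}
For $c\in\C^N$ let $Ec=\sum_ac_ae^{i\xi_a\cdot x}$, so that $\Delta_kEc=0$. Consider the linear space of triples $(c,\psi_1,\psi_2)\in\C^N\oplus X_k\oplus X_k$ such that
\begin{equation}\label{system}
\Delta_k\psi_j=q_j(Ec+\psi_j)\quad(j=1,2),\qquad\psi_1-\psi_2\text{ has compact support}.
\end{equation}

We first show that this space has dimension at least $N$. The operator $\Delta_k-R_1:X_k\to Y_k$ is invertible, because $\Delta_k$ is unitary and $\|R_1\|\le1/2$. Since $K_1$ is compact, the map
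\[
(c,\psi_1)\mapsto(\Delta_k-R_1)\psi_1-K_1\psi_1-q_1Ec
\]
from $\C^N\oplus X_k$ to $Y_k$ is Fredholm of index $N$. So its kernel has dimension at least $N$. If $(c,\psi_1)$ is in the kernel, then $v_1=e^{k\cdot x}(Ec+\psi_1)$ belongs to $H^1_\loc$ and solves $\Delta v_1=q_1v_1$. Take $v_2$ from (P) and put $\psi_2=\psi_1+e^{-k\cdot x}(v_2-v_1)$. Then $\psi_2\in X_k$ by \eqref{embed}, and \eqref{system} holds. Thus every element of the kernel extends to a triple, and we may fix an $N$-dimensional space $\cN$ of triples satisfying \eqref{system}.

On $\cN$ we have
\[
\|\psi_j\|_{X_k}=\|\Delta_k\psi_j\|_{Y_k}\le\tfrac12\|\psi_j\|_{X_k}+\|q_jEc+K_j\psi_j\|_{Y_k}.
\]
Hence Lemma \ref{count} applies with $Z=X_k\oplus X_k$ and the operator $T(c,\psi_1,\psi_2)=2(q_jEc+K_j\psi_j)_{j=1,2}$, which takes values in $Y_k\oplus Y_k$. By Lemma \ref{split},
\begin{equation}\label{close}
\sum_a\dist(\mathbf e_a,\cN)^2\le4\sum_{j=1,2}\Big(\sum_a\|q_je^{i\xi_a\cdot x}\|_{Y_k}^2+\|K_j\|_\HS^2\Big)\lesssim\mathcal B .
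\end{equation}

Finally, define linear functionals on $\C^N\oplus X_k\oplus X_k$ by
\[
\ell_a(c,\psi_1,\psi_2)=\sum_bc_b\,\wh q(\eta_a-\xi_b)+\wh{q_1\psi_1}(\eta_a)-\wh{q_2\psi_2}(\eta_a).
\]
By \eqref{point}, $\sum_a\|\ell_a\|^2\lesssim\mathcal A$. The right side above is the Fourier transform of $q_1(Ec+\psi_1)-q_2(Ec+\psi_2)$ at $\eta_a$. On $\cN$ this distribution equals $\Delta_k(\psi_1-\psi_2)$, and $\psi_1-\psi_2$ has compact support, hence a continuous Fourier transform. Therefore
\begin{equation}\label{vanish}
\ell_a(c,\psi_1,\psi_2)=p_k(\eta_a)\,\mathcal F(\psi_1-\psi_2)(\eta_a)=0\qquad\text{on }\cN .
\end{equation}
It follows that
\[
|\wh q(\eta_a-\xi_a)|=|\ell_a(\mathbf e_a)|\le\|\ell_a\|\dist(\mathbf e_a,\cN).
\]
Summing in $a$ and using the Cauchy--Schwarz inequality and \eqref{close}, we obtain \eqref{keyineq}.
\end{proof}

\begin{rmk}
The operators $\Delta_k-q_j$ need not be invertible. The point of $\cN$ nearest to $\mathbf e_a$ gives a solution of the usual form $e^{k\cdot x}(e^{i\xi_a\cdot x}+\text{remainder})$, but the remainder is allowed to contain a combination of the $N$ exponentials. This freedom takes the place of the operator norm estimates in \cite{Ha,HKL,PV1}.
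\end{rmk}

\section{Average over rotation}\label{sec_aver}

Let $\overline W(t)=\int W(t\omega)\,d\omega$, and set
\[
\varepsilon(\tau)=\int\frac{W(m)}{|m|(|m|+\tau)}\,dm .
\]
By \eqref{finite} and dominated convergence, $\varepsilon(\tau)\to0$ as $\tau\to\infty$.

\begin{lem}\label{mean}
If $|k|=\tau\ge1$ and $\xi\in S_k$, then $\int_{O_d}\Phi_{Uk}(U\xi)\,dU\lesssim\varepsilon(\tau)$.
\end{lem}

\begin{proof}
Since $p_{Uk}(U\eta)=p_k(\eta)$, the integral equals $\int\overline W(|m|)\,|p_k(\xi+m)|^{-1}dm$. In polar coordinates, it is enough to show that
\begin{equation}\label{sphere}
\int_{\mathbb S^{d-1}}\frac{d\omega}{|p_k(\xi+t\omega)|}\lesssim\frac1{t(t+\tau)},\qquad t>0 .
\end{equation}
If $t\ge4\tau$, then $|p_k(\xi+t\omega)|\gtrsim t^2$, because $|\xi|\le3\tau/2$. Let $t<4\tau$. Write $\xi=\alpha k+\xi'$ with $\xi'\perp k$, so that $|\alpha|\le1/2$ and $|\xi'|\ge\tau/2$. Choose coordinates whose first two axes point along $k$ and $\xi'$. At the point $\xi+t\omega$,
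\[
\operatorname{Im}p_k=2t\tau(\omega_1-y_1),\qquad\operatorname{Re}p_k+\alpha\operatorname{Im}p_k=-2t|\xi'|(\omega_2-y_2),
\]
for some $y\in\R^2$ independent of $\omega$. Hence $|p_k(\xi+t\omega)|\gtrsim t\tau|(\omega_1,\omega_2)-y|$, and it remains to bound $\int|(\omega_1,\omega_2)-y|^{-1}d\omega$ uniformly in $y$.

For $d\ge4$ this is immediate, since $(\omega_1,\omega_2)$ has a bounded density on the unit disc. For $d=3$, rotate so that $y_2=0$ and bound the integrand by $|\omega_1-y_1|^{-1/2}|\omega_2|^{-1/2}$. With $(\omega_1,\omega_2)=(s,\sqrt{1-s^2}\cos\phi)$, the integral is at most
\[
\int_{-1}^1|s-y_1|^{-1/2}(1-s^2)^{-1/4}\,ds\int_0^{2\pi}|\cos\phi|^{-1/2}\,d\phi\lesssim1,
\]
by H\"older's inequality with exponents $3/2$ and $3$.
\end{proof}

\begin{prop}\label{unique}
If two admissible potentials $q_1,q_2$ have property {\rm(P)}, then $q_1=q_2$.
\end{prop}

\begin{proof}
Let $q=q_1-q_2$ and fix $r>0$. Take $k$ with $|k|=\tau\ge\max\{\tau_0,2r\}$, let $N=\lceil\tau^{d-2}\rceil$, and fix a spherical cap of diameter $\tau$ in $\Sigma_k$. We choose independent random pairs $(\xi_a,\eta_a)$, $1\le a\le N$, as follows: $\xi_a$ is uniform on the cap, and $\eta_a$ is uniform among the points of $\Sigma_k$ at distance $r$ from $\xi_a$. Let $U\in O_d$ be uniform and independent of the pairs. We apply Proposition \ref{key} to $Uk$, $U\xi_a$, $U\eta_a$, and take expectations.

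The left side of \eqref{keyineq} has expectation $N\int|\wh q(r\omega)|\,d\omega$. By Lemma \ref{mean} and \eqref{symbol},
\[
\E\,\mathcal B\lesssim(N+\tau^{d-2})\,\varepsilon(\tau)\lesssim N\varepsilon(\tau).
\]
To estimate $\mathcal A$, recall that the distance $t$ from a fixed point of $\Sigma_k$ to a uniformly distributed one has density
\[
c_d\,\tau^{2-d}\,t^{d-3}\big(1-t^2/4\tau^2\big)^{(d-4)/2},\qquad0<t<2\tau .
\]
(Write $t=2\tau\sin(\theta/2)$, where the angle $\theta$ has density proportional to $\sin^{d-3}\theta$.) If $a\ne b$, then $\xi_b$ is independent of $\eta_a$ and is uniform on a fixed proportion of $\Sigma_k$. Moreover $|\eta_a-\xi_b|\le3\tau/2$. Thus $|\eta_a-\xi_b|$ has density $\lesssim\tau^{2-d}t^{d-3}$, and
\begin{equation}\label{offdiag}
\E\,W\big(U(\eta_a-\xi_b)\big)\lesssim\tau^{2-d}\int_0^\infty\overline W(t)\,t^{d-3}\,dt\simeq\tau^{2-d}\int\frac{W(m)}{|m|^2}\,dm .
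\end{equation}
For $a=b$ the expectation is $\overline W(r)$. Using Lemma \ref{mean} for the remaining terms, we get
\[
\E\,\mathcal A\lesssim N\Big(\overline W(r)+\int\frac{W(m)}{|m|^2}\,dm\Big).
\]
Since $\E(\mathcal A^{1/2}\mathcal B^{1/2})\le(\E\mathcal A)^{1/2}(\E\mathcal B)^{1/2}$, division by $N$ yields
\[
\int_{\mathbb S^{d-1}}|\wh q(r\omega)|\,d\omega\lesssim\Big(\overline W(r)+\int\frac{W(m)}{|m|^2}\,dm\Big)^{1/2}\varepsilon(\tau)^{1/2}.
\]
Letting $\tau\to\infty$, we see that $\wh q$ vanishes on the sphere of radius $r$. As $r$ is arbitrary, $q=0$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{schr}}\label{sec_proof}

It remains to pass from boundary data to property (P). The arguments are standard; compare \cite{SU,BT,Ha}.

\subsection{Proof of Theorem \ref{main}}
We need the following result of Brown \cite{Br01}; see also \cite[Theorem 1.1(A)]{PV2}.

\begin{lem}\label{boundary}
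Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $\gamma_1,\gamma_2\in W^{1,d}(\Omega)\cap A(\Omega)$. If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1$ and $\gamma_2$ have the same trace on $\partial\Omega$.
\end{lem}

Let $h_j=\frac12\log\gamma_j$. By Sobolev extension, truncation and a cutoff, $h_1$ extends to a real, bounded, compactly supported function in $W^{1,d}(\R^d)$. Put $h_2=h_1$ outside $\Omega$. By Lemma \ref{boundary}, $h_2-h_1\in W^{1,d}_0(\Omega)$, so $h_2\in W^{1,d}(\R^d)$ as well. We now set, on all of $\R^d$,
\[
\gamma_j=e^{2h_j},\qquad q_j=\Delta h_j+|\nabla h_j|^2 .
\]
The potentials $q_j$ are admissible. By the Sobolev inequality, multiplication by $e^{\pm h_j}$ preserves $H^1_\loc$. For $v\in H^1_\loc$ and compactly supported $\phi\in H^1$,
\[
\int\gamma_j\nabla(e^{-h_j}v)\cdot\nabla(e^{-h_j}\phi)\,dx
=\int(\nabla v-v\nabla h_j)\cdot(\nabla\phi-\phi\nabla h_j)\,dx
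=\int\nabla v\cdot\nabla\phi\,dx+(q_jv,\phi).
\]
Thus $\Delta v=q_jv$ if and only if $u=e^{-h_j}v$ solves $\divergence(\gamma_j\nabla u)=0$.

To verify (P), let $v_1\in H^1_\loc$ solve $\Delta v_1=q_1v_1$, and put $u_1=e^{-h_1}v_1$. Define $u_2\in H^1_\loc$ to be $u_1$ outside $\Omega$, and in $\Omega$ to be the solution of $\divergence(\gamma_2\nabla u_2)=0$ with the same trace $f$ as $u_1$. For $\phi\in C_c^\infty(\R^d)$,
\begin{equation}\label{glue}
\int\gamma_2\nabla u_2\cdot\nabla\phi\,dx=\int\gamma_1\nabla u_1\cdot\nabla\phi\,dx+\big((\Lambda_{\gamma_2}-\Lambda_{\gamma_1})f,\phi|_{\partial\Omega}\big)=0 .
\end{equation}
So $v_2=e^{h_2}u_2$ solves $\Delta v_2=q_2v_2$, and it equals $v_1$ outside $\Omega$. By Proposition \ref{unique}, $q_1=q_2$.

With $h=h_1-h_2$, this says that $\Delta h+\nabla(h_1+h_2)\cdot\nabla h=0$. Testing against $e^{h_1+h_2}h\in H^1(\R^d)$ gives
\[
\int e^{h_1+h_2}|\nabla h|^2\,dx=0 .
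\]
Since $h$ has compact support, $h=0$, and $\gamma_1=\gamma_2$. \qed

\subsection{Proof of Theorem \ref{schr}}
If $p\le d$, then $H^{s,p}\subset H^{-1,d}$ by Sobolev embedding. If $p>d$, then $H^{s,p}\subset H^{-1,p}$. In either case $q_j=\divergence F_j+V_j$ with $F_j,V_j\in L^{\max\{p,d\}}$. Choose $\chi\in C_c^\infty(\Omega)$ equal to one near the support of $q_j$. Then
\[
q_j=\divergence(\chi F_j)+\chi V_j-\nabla\chi\cdot F_j ,
\]
so $q_j$ is admissible and $(q_ju,v)$ is defined for $u,v\in H^1(\Omega)$. By \eqref{small}, the Fredholm alternative and the assumption on eigenvalues, the Dirichlet problem for $\Delta-q_j$ is uniquely solvable.

Given a solution $v_1\in H^1_\loc$ of $\Delta v_1=q_1v_1$, replace it in $\Omega$ by the solution of $\Delta v_2=q_2v_2$ with the same trace. As in \eqref{glue}, the equality $\mathcal L_{q_1}=\mathcal L_{q_2}$ shows that the resulting function solves $\Delta v_2=q_2v_2$ on $\R^d$. Thus (P) holds, and $q_1=q_2$ by Proposition \ref{unique}. \qed

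\end{document}
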